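\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newenvironment{ssect}[1]{\par\medskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection~#1}}{\par\smallskip}
\newenvironment{proof}{\noindent{\em Proof.}}{~$\blacksquare$\par\smallskip}

\newcommand{\res}{{\rm res}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\RZ}{{\rm RZ}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\ad}{^{\rm ad}}
\newcommand{\OO}{{\cal O}}
\newcommand{\CC}{{\cal C}}
\newcommand{\PP}{{\cal P}}
\newcommand{\XX}{{\cal X}}
\newcommand{\EE}{{\cal E}}
\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Pj}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
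\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}

\begin{document}

\title{\Large\sc An Integral Polar de Rham Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define polar homology with integral coefficients. For a variety $X$ over
$\bar\Q$ it is a module over the algebraic integers which depends on $X$ alone.
We prove that it computes, torsion included, the cohomology of the canonical
bundle of any smooth or semistable proper model of $X$. For a smooth variety with
arbitrary reduction it computes the cohomology of integral forms on the space of
valuations. The last statement holds over a Pr\"ufer domain with perfect fraction
field if and only if the value groups are divisible by the positive residue
characteristics.
\end{abstract}

\section{Introduction}

A polar $q$-chain in a complex projective variety $X$ is a finite sum of
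$q$-dimensional subvarieties, each carrying a logarithmic $q$-form. Its boundary is
formed by the poles and the residues of these forms. The resulting homology groups
$HP_q(X)$ were introduced by Khesin and Rosly \cite{KR}. The polar de Rham theorem
of Khesin, Rosly and Thomas \cite{KRT} states that
\begin{equation}\label{KRT}
HP_q(X)\simeq H^{n-q}(X,K_X)
\end{equation}
if $X$ is smooth of dimension $n$. Gorchinskiy and Rosly \cite{GR} extended it to
vector bundles on smooth quasi-projective varieties over any field of
characteristic zero. These are statements about vector spaces. Singular homology,
on which the theory is modelled, also exists with integer coefficients and then
has torsion. The purpose of this paper is to refine (\ref{KRT}) in the same way.

The idea is the following. A logarithmic form is locally a linear combination of
{\it symbols} $d\log f_1\wedge\dots\wedge d\log f_q$. Call it {\it integral} if,
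for every valuation ring $V$ of the function field, the coefficients of such a
combination can be chosen in $V$. For varieties over $\bar\Q$ this includes the
valuations which are $p$-adic on constants. Residues of integral forms are
integral, and we obtain modules $HP_q(X;\bar\Z)$ over the ring of algebraic
integers. More generally, the coefficient ring $R$ can be any Pr\"ufer domain with
perfect fraction field. No model of $X$ over $R$ enters the definition.

We shall prove (Theorem \ref{main}) that
\begin{equation}\label{int}
HP_q(X;R)\simeq H^{n-q}(\XX,K_{\XX/R})
\end{equation}
for every smooth or semistable proper model $\XX$ of $X$, provided that $R$
satisfies a divisibility condition (D). The condition holds for $\bar\Z$ and its
localizations, for perfectoid valuation rings, and whenever $R$ contains a field.
The theorem also allows toroidal singularities, a boundary divisor, non-proper
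models and vector bundles. For $R=\mathbb C$ one recovers (\ref{KRT}). A second
theorem (Theorem \ref{free}) makes no assumption on the reduction of $X$ and
replaces the model by the space of all valuations. For that theorem condition (D)
is necessary as well as sufficient; in particular, it is false over $\Z$.

The proofs in \cite{KRT,GR} resolve the singularities of the chains. The integral
counterpart of this step would be semistable reduction in mixed characteristic. We
use instead a Bertini theorem on singular models (Proposition \ref{bertini}), which
combines a Nash blow-up with Tevelev's construction of tropical compactifications
\cite{Tv,Gu}. It yields a vanishing theorem (Proposition \ref{van}). The remaining
steps adapt Milnor's exact sequence \cite{Mi}, Rost's proof of homotopy invariance
\cite{Ro}, and the Laurent coverings familiar from Tate's acyclicity theorem.

Our integrality condition is modelled on Temkin's K\"ahler seminorm \cite{T2}. For
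related sheaves of forms on spaces of valuations see H\"ubner \cite{Hb} and Merici,
R\"ulling and Saito \cite{MRS1}. The latter authors construct lattices in
$H^q(X,\OO_X)$ over non-archimedean fields by means of tame and rigid analytic
cohomology \cite{MRS2}. The smaller complex of integer combinations of symbols,
which computes Chow groups, is studied by Rovinsky \cite{Rv}.

Two questions are not settled here. We do not know whether (\ref{int}) holds over
$\Z$ itself for smooth models, nor whether $HP_q(X;R)$ is finitely generated when
there is no toroidal model.

\section{Definitions}

\begin{ssect}{Coefficients.}
Throughout, $R$ is a Pr\"ufer domain (its local rings are valuation rings) and its
fraction field $C$ is perfect. The condition mentioned above is:
\begin{description}
\item[\rm(D)] for every maximal ideal $\m\subset R$ with residue characteristic
$p>0$, the value group of $R_\m$ is $p$-divisible.
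\end{description}
It passes to localizations of $R$. It is not needed in this section.

A variety is a reduced separated scheme of finite type over $C$, and smooth
varieties are irreducible. A {\it function field} is a finitely generated
extension $F$ of $C$. If its transcendence degree is $q$, we put
$\omega_F=\Omega^q_{F/C}$; this is a one-dimensional $F$-vector space. Valuation
rings of $F$ have fraction field $F$, contain $R$, and may have any rank. The ring
$F$ is one of them.
\end{ssect}

\begin{ssect}{Residues and traces.}\label{restr}
Let $O\subset F$ be the local ring of a prime divisor on a normal variety with
function field $F$, and let $t$ be a uniformizer. A form with at most a first
order pole at $O$ can be written as $d\log t\wedge\beta$ with $\beta$ regular. Its
residue $\res_O\in\omega_{k(O)}$ is the restriction of $\beta$. For a finite
extension $F'/F$ there is an $F$-linear trace $\Tr:\omega_{F'}\to\omega_F$. It is
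transitive, and $\Tr(\alpha\wedge dt)=\Tr(\alpha)\wedge dt$ for the extension
$F'(t)/F(t)$.

Let $U$ be a scheme essentially of finite type over $C$, let $x\in U$, and let $y$
have codimension one in the closure $Z$ of $x$. Put
\begin{equation}\label{bd}
\partial^x_y\alpha=\sum_O\Tr_{k(O)/k(y)}\,\res_O\,\alpha\,,\qquad
\alpha\in\omega_{k(x)}\,,
\end{equation}
where $O$ runs over the local rings of the normalization of $Z$ above $y$, and
$\alpha$ has at most first order poles there. We use the following standard facts
(see \cite[Ch.~VI, VII]{Ha} and, for explicit formulas, \cite{Y}). The spaces
$\omega_{k(x)}$ embed in the residue complex of $U$, whose differential is given
on such forms by (\ref{bd}), up to a sign convention. This differential commutes
with \'etale pull-backs and with traces along finite morphisms. On the projective
line over a function field $E$, the traces to $E$ of the residues of a form add up
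to zero.
\end{ssect}

\begin{ssect}{Symbols.}\label{symb}
Let $S(F)\subset\omega_F$ be the additive group generated by the symbols
$d\log f_1\wedge\dots\wedge d\log f_q$ with $f_i\in F^*$; for $q=0$ it is generated
by $1$. Symbols have at most first order poles, and
$\res_O\,S(F)\subset S(k(O))$.

We also have $\Tr\,S(F')\subset S(F)$. It suffices to check this when $F'$ is the
residue field of a closed point $x\in\A^1_F$. By Milnor's exact sequence
\cite[Theorem 2.3]{Mi}, a symbol of $F'$ is the residue at $x$ of an element of
$S(F(t))$ with no other poles on $\A^1_F$. Its trace is then minus the residue at
infinity.
\end{ssect}

\begin{defn}\label{Pdef}
For a valuation ring $V$ of a function field $F$, put
$\omega_V=V\cdot S(F)\subset\omega_F$. For a homomorphism of $R$-algebras $A\to F$,
the module of polar forms integral over $A$ is
$$
P(F,A)=\bigcap_V\omega_V\,,
$$
where $V$ runs over the valuation rings of $F$ containing the image of $A$.
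\end{defn}

\noindent
To compute $\omega_V$ we use the following observation. If $\Gamma\subset F^*$ is
a subgroup with
\begin{equation}\label{gen}
F^*=\Gamma\cdot V^*\quad\mbox{and}\quad dV\subset V\cdot d\log\Gamma\,,
\end{equation}
then $\omega_V$ is generated by the symbols with entries in $\Gamma$.

\begin{lemma}\label{basic}
~\\
(a) A form lies in $P(F,A)$ if and only if it is integral over the subring
generated by $A$ and $S(F)$ in the symmetric algebra ${\rm Sym}_F\,\omega_F$. In
particular, $P(F,A)$ commutes with direct limits in $A$.\\
(b) Let $A'$ be a localization of an \'etale $A$-algebra, and write
$F\otimes_AA'=\prod F_i$ with $F_i$ fields. Then
$P(F,A)\otimes_AA'=\prod P(F_i,A')$.\\
(c) Let $V(t)\subset F(t)$ be the localization of $V[t]$ at $\m_V[t]$. Then
$\omega_{V(t)}=V(t)\,\omega_V\wedge dt$. If a polynomial form
$\sum t^j\alpha_j\wedge dt$ lies in $\omega_{V(t)}$, then all $\alpha_j$ lie in
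$\omega_V$.
\end{lemma}

\begin{proof}
(a) Let $\alpha\neq0$. We have $\alpha\notin\omega_V$ exactly when all the ratios
$\sigma/\alpha$, $\sigma\in S(F)$, lie in $\m_V$. Such a ring $V\supset A$ exists
unless these ratios generate the unit ideal in the subring of $F$ generated by
them and $A$. After multiplication by a power of $\alpha$, the last condition
becomes a homogeneous equation of integral dependence.

(b) By (a) we may assume that $A'$ is \'etale. Integral closure commutes with
\'etale base change \cite[Tag 03GE]{St}. So, by the argument of (a),
$P(F,A)\otimes_AA'$ is the product of the modules $\bigcap V'S(F)$, where $V'$ runs
over the valuation rings of $F_i$ containing $A'$. Put $V=V'\cap F$. The local ring
of $V\otimes_AA'$ at the center of $V'$ is a valuation ring with the same value
group as $V$ \cite[Tag 0ASJ]{St}, and therefore equals $V'$. Thus (\ref{gen}) holds
for $V'$ with $\Gamma=F^*$, and $V'S(F)=\omega_{V'}$.

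(c) Apply (\ref{gen}) with $\Gamma=F^*t^\Z$. The given form then lies in
$V(t)\,\sigma\wedge dt$ for a single symbol $\sigma$ of $F$, and
$V(t)\cap F[t]=V[t]$.
\end{proof}

\begin{lemma}\label{stable}
~\\
(a) If a ring $O$ as in \ref{restr} contains the image of $A$, then the forms in
$P(F,A)$ have at most first order poles at $O$, and
$\res_O\,P(F,A)\subset P(k(O),A)$.\\
(b) For a finite extension $F'/F$ we have $\Tr\,P(F',A)\subset P(F,A)$.
\end{lemma}

\begin{proof}
(a) The first claim holds because $P(F,A)\subset\omega_O$. Let $\bar V\supset A$ be
a valuation ring of $k(O)$. Its preimage $V\subset O$ is a valuation ring of $F$.
Writing $\alpha=\sum a_i\sigma_i$ with $a_i\in V$ and $\sigma_i\in S(F)$, we get
$\res_O\,\alpha=\sum\bar a_i\,\res_O\,\sigma_i\in\omega_{\bar V}$.

(b) Let $V\supset A$ be a valuation ring of $F$, and let $\tilde V$ be its integral
closure in $F'$. The local rings of $\tilde V$ are valuation rings, so
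$P(F',A)\subset\tilde V\cdot S(F')$. It remains to show that
$\Tr(a\sigma)\in\omega_V$ for $a\in\tilde V$ and $\sigma\in S(F')$. Choose
$\chi=t^d+c\,t^{d-1}+\dots\in V[t]$ with $d\geqslant2$ and $\chi(a)=0$. By
\ref{symb}, the polynomial form
$$
\chi\cdot\Tr\big(\sigma\wedge d\log(t-a)\big)
=\Tr\Big(\frac{\chi}{t-a}\,\sigma\wedge dt\Big)
$$
lies in $\omega_{V(t)}$. Its coefficient at $t^{d-2}$ is
$\Tr(a\sigma)+c\,\Tr\,\sigma$. By Lemma \ref{basic}(c) this lies in $\omega_V$, and
so does $c\,\Tr\,\sigma$.
\end{proof}

\begin{defn}\label{chains}
Let $U$ be essentially of finite type over $C$, with an $R$-morphism
$U\to\Spec A$. The module of polar $q$-chains integral over $A$ is
$$
\CC_q(U,A)=\bigoplus_xP(k(x),A)\,,
$$
where $x$ runs over the points of $U$ with ${\rm trdeg}\,k(x)/C=q$. The boundary
operator $\partial$ has the components (\ref{bd}). The integral polar homology
$HP_q(X;R)$ of a variety $X$ is the homology of $\CC_\bullet(X,R)$.
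\end{defn}

\noindent
By Lemma \ref{stable} these modules form a subcomplex of the residue complex, so
$\partial^2=0$. The operator $\partial$ is $A$-linear. For $A'$ as in Lemma
\ref{basic}(b) we have
\begin{equation}\label{etale}
\CC_\bullet(U,A)\otimes_AA'=\CC_\bullet(U\otimes_AA',A')\,.
\end{equation}

\begin{ssect}{Remark.}
Let $R=C=\mathbb C$. On a smooth projective variety, a top form with first order
poles along a normal crossing divisor is locally a regular function times a
symbol. Hence it lies in $P(F,\mathbb C)$. Conversely, by Lemma \ref{stable}(a) and
Hironaka's theorem, every element of $P(F,\mathbb C)$ is of this kind on a suitable
model. Together with Lemma \ref{stable}(b), this identifies
$\CC_\bullet(X,\mathbb C)$, for projective $X$, with the complex of \cite{KRT}, up
to the factor $2\pi i$ in $\partial$. The relative groups $HP_q(X,Z)$ of
\cite{KRT} are our $HP_q(X-Z;\mathbb C)$.
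\end{ssect}

\begin{ssect}{Spaces of valuations.}\label{spaces}
We refer to \cite{Hu,T1} for the spaces below. The Riemann--Zariski space $\RZ(F)$
is the set of valuation rings of $F$. A basis of quasi-compact open sets is formed
by the sets $\RZ(F,A)=\{V\supset A\}$, with $A\subset F$ finitely generated over
$R$. The stalks $V$ and $\omega_V$ define subsheaves $\OO^+$ and $\omega^+$ of the
constant sheaves $F$ and $\omega_F$. The sections of $\omega^+$ over $\RZ(F,A)$
form the module $P(F,A)$.

For a variety $X$, let $X\ad$ be the space of pairs $(x,V)$ with $x\in X$ and
$V\in\RZ(k(x))$. A basic open set $[U,A]$ is given by an affine open $U\subset X$
and a finitely generated $R$-subalgebra $A\subset\OO(U)$. It consists of the pairs
for which $x\in U$ and $V$ contains the image of $A$. All these spaces are
spectral, so their cohomology commutes with direct limits of sheaves.

Let $i_x:\RZ(k(x))\to X\ad$ be the inclusion, and put
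$\PP_q=\bigoplus_xi_{x*}\omega^+$, the sum being over the points of transcendence
degree $q$. Then $\PP_\bullet$ is a complex of sheaves whose sections over $[U,A]$
are $\CC_\bullet(U,A)$. For $X$ smooth of dimension $n$, the {\it sheaf of integral
$n$-forms} $K^+_X$ is defined by
$$
K_X^+([U,A])=H^0(U,K_X)\cap P(C(X),A)\,.
$$
It is the kernel of $\partial:\PP_n\to\PP_{n-1}$.
\end{ssect}

\begin{ssect}{Toroidal models.}\label{tor}
Let $M=\Z^n$ and ${\mathbb T}=\Spec C[M]$. A {\it monomial} is an element $cx^m$
with $c\in C^*$ and $m\in M$. An $R$-subalgebra $A\subset C[M]$ is {\it toric} if
it is spanned by monomials and contains every monomial which has a positive power
in $A$. We write $d\log x=d\log x_1\wedge\dots\wedge d\log x_n$.

Let $\XX$ be a separated $R$-scheme of finite type and let $U$ be open in its
generic fiber. The pair $(\XX,U)$ is {\it toroidal} if, locally in the \'etale
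topology, $U\to\XX$ is the pull-back of ${\mathbb T}\to\Spec A$ under an \'etale
morphism to $\Spec A$, with $A$ toric. The forms $d\log x$ generate a line bundle
$K_\XX^{\log}$ extending $K_U$. Its independence of the charts will follow from
\ref{proof1}.

The main example is a {\it semistable} scheme $\XX$ with a boundary ${\cal D}$.
This means that, \'etale locally, $\XX$ is \'etale over
$$
\Spec R[x_0,\dots,x_n]/(x_0\cdots x_r-\pi)\,,\qquad 0\neq\pi\in R\,,
$$
and ${\cal D}=\{x_{r+1}\cdots x_s=0\}$. The case $r=0$ is that of smooth schemes.
Let $U$ be the generic fiber of $\XX-{\cal D}$. After a translation we can invert
$x_{s+1},\dots,x_n$. The resulting algebra is toric, since it contains $cx^m$
exactly when $c,c\pi^{m_1},\dots,c\pi^{m_r}\in R$ and
$m_{r+1},\dots,m_s\geqslant0$. Here $K_\XX^{\log}=K_{\XX/R}({\cal D})$, where
$K_{\XX/R}$ is the relative dualizing sheaf.

For a toroidal pair, (\ref{etale}) shows that
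$\Spec A\mapsto\CC_\bullet(U\cap\Spec A,A)$ is a complex $\PP^\XX_\bullet$ of
quasi-coherent sheaves on $\XX$. Given a vector bundle $\EE$ on $\XX$, we denote by
$HP_q(U;\EE)$ the homology of $H^0(\XX,\PP_\bullet^\XX\otimes\EE)$. If $\XX$ is
proper, then every valuation has a center on it, and $HP_q(U;\OO_\XX)=HP_q(U;R)$.
\end{ssect}

\section{Integral polar homology and coherent cohomology}

\begin{theo}\label{main}{\bf (Integral polar de Rham theorem)}
Suppose that $R$ satisfies {\rm(D)}. Let $(\XX,U)$ be a toroidal pair with
$\dim U=n$, and let $\EE$ be a vector bundle on $\XX$. Then for every $q$ there is
a canonical isomorphism of $R$-modules
$$
HP_q(U;\EE)\simeq H^{n-q}(\XX,K^{\log}_\XX\otimes\EE)\,.
$$
In particular, if $X$ is the generic fiber of a proper smooth or semistable
$R$-scheme $\XX$, then $HP_q(X;R)\simeq H^{n-q}(\XX,K_{\XX/R})$.
\end{theo}

\noindent
The version without a model reads as follows.

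\begin{theo}\label{free}
~\\
(a) Suppose that $R$ satisfies {\rm(D)}. For every smooth $n$-dimensional variety
$X$, every closed subvariety $Z\subset X$ and every $q$, there are canonical
isomorphisms
$$
HP_q(X;R)\simeq H^{n-q}(X\ad,K_X^+)\,,\qquad
HP_q(Z;R)\simeq H^{n-q}_{Z\ad}(X\ad,K_X^+)\,.
$$
(b) If $R$ does not satisfy {\rm(D)}, there is a smooth projective curve $X$ for
which the canonical map $HP_0(X;R)\to H^1(X\ad,K_X^+)$ is not surjective.
\end{theo}

\begin{ssect}{Remark.}
Integral polar homology does have torsion. Let $R$ be the localization of $\bar\Z$
at a prime above $2$. Take elliptic curves $E_1,E_2$ over $R$ and a point
$e\in E_1(R)$ of order two with non-zero reduction. The involution
$(a,b)\mapsto(a+e,-b)$ of $E_1\times E_2$ is free, so the quotient $\XX$ is smooth.
The involution changes the sign of the translation invariant $2$-form. Hence
$K_{\XX/R}$ has no sections, while its sections modulo $2$ form the module $R/2R$.
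By Theorem \ref{main}, the $2$-torsion of $HP_1(X;R)$ is $R/2R$. So the bielliptic
surface $X$ carries integral polar $1$-cycles which bound a polar chain but do not
bound an integral one.
\end{ssect}

We assume (D) from here until \ref{proof3}. We shall show that the polar complexes
of sheaves are acyclic resolutions, and we begin with acyclicity.

If $R$ is a valuation ring, a {\it model} of a function field $F$ is an integral
projective $R$-scheme with function field $F$. It is flat, hence finitely presented
\cite[Tag 053E]{St}. The ringed space $(\RZ(F),\OO^+)$ is the inverse limit of all
models.

\begin{prop}\label{bertini}
Let $R$ be a valuation ring with infinite residue field $k$, and let $X_0$ be a
model of $F$. Let $\LL\subset\omega^+$ be the $\OO^+$-module generated by the
symbols with entries among $f_1,\dots,f_N\in F^*$. Then there are a model $X_1$
dominating $X_0$ and an ample line bundle $\HH$ on $X_1$ such that every $\HH^d$,
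$d\geqslant1$, has a non-zero section $h$ with
$$
h^{-1}\LL\subset\omega^+ .
$$
Here $h$ is regarded as a function by means of local trivializations of $\HH$.
\end{prop}

\begin{proof}
Let $q$ be the transcendence degree of $F$, and embed $X_0$ in $\Pj^a_R$.

\smallskip
{\it Step 1: a cotangent bundle.} Consider the generically surjective map
$$
\OO^N\oplus\Omega^1_{\Pj^a/R}|_{X_0}\to\Omega^1_{F/C}
$$
which sends the basis of $\OO^N$ to the forms $d\log f_i$. It defines an $F$-point
of the Grassmannian of rank $q$ quotients. The closure $Y$ of this point is a model
dominating $X_0$. On $Y$ the image $\Lambda\subset\Omega^1_{F/C}$ of the map is
locally free of rank $q$. We keep the notation $\Lambda$ on all models dominating
$Y$. If a valuation ring $V$ contains the local ring of a point $y$ of such a
model, then
\begin{equation}\label{Lam}
\Lambda_y\subset V\cdot d\log F^*\,,\qquad \LL_V\subset V\cdot\det\Lambda_y\,.
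\end{equation}
The first inclusion follows from $dg=g\,d\log g$.

\smallskip
{\it Step 2: a toric modification.} This step is Tevelev's construction \cite{Tv}.
Embed $Y$ in $\Pj^b_R$, and let $\Gamma\subset\Pj^b\times\Pj^N$ be the closure of
the graph of $(1:f_1:\dots:f_N)$. It is a model of $F$, so it defines an $R$-point
of the Hilbert scheme. The torus $G={\mathbb G}_m^N\subset\Pj^N$ acts on the
Hilbert scheme, and the action is diagonal in Pl\"ucker coordinates. Thus
$g^{-1}\Gamma$ has coordinates $c_jg^{m_j}$, with $c_j\in R$ and $m_j\in\Z^N$. Let
$I$ be the set of indices with $c_j\neq0$, and put $s_j=c_jf^{m_j}\in F^*$. Let
$Y'\subset Y\times\Pj^I$ be the closure of the graph of $(s_j)_{j\in I}$, where
$\Pj^I$ is the projective space with coordinates indexed by $I$.

For a point $(y,\tau)$ of $Y'$, the point $\tau$ represents a $q$-dimensional
subscheme $\Gamma_\tau$, and
\begin{equation}\label{inc}
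(y,1)\in\Gamma_\tau\,.
\end{equation}
Indeed, these are closed conditions, and they hold at the generic point, where
$\Gamma_\tau=f^{-1}\Gamma$.

For a non-empty $J\subset I$, let $Y'_J$ be the locus in the geometric special
fiber of $Y'$ where exactly the coordinates $\tau_j$ with $j\in J$ are non-zero.
Let $M_J\subset\Z^N$ be generated by the differences $m_i-m_j$ with $i,j\in J$. We
claim that, if $Y'_J$ is not empty,
\begin{equation}\label{dim}
\dim Y'_J\leqslant q-N+\rk M_J\,.
\end{equation}
Suppose that $\sum_Jn_j=0$ and $\sum_Jn_jm_j=0$. Then $\prod s_j^{n_j}$ is a
constant which is invertible along $Y'_J$. So it is a unit of $R$ and takes a
single value on $Y'_J$. It follows that the image of $Y'_J$ in $\Pj^I$ lies in one
$G$-orbit $O_J$, which has dimension $\rk M_J$. By (\ref{inc}), the rule
$$
(g,y,\tau)\mapsto\big(g\Gamma_\tau,\,(y,g)\big)
$$
is an injective morphism from $G\times Y'_J$ to the universal family over $O_J$.
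That family has dimension $\rk M_J+q$, which proves (\ref{dim}).

\smallskip
{\it Step 3: extracting roots.} This is where (D) is used. Let $p$ be the
characteristic of $k$, or $1$ if the characteristic is zero. Let $\tilde M_J$
consist of those $m\in\Z^N$ which lie in $M_J$ after multiplication by a power of
$p$. Choose a power $e$ of $p$ with $e\tilde M_J\subset M_J$ for all $J$. For each
$J$ and each $m$ in a fixed basis of $\tilde M_J$, write $em=\sum_Jn_jm_j$ with
$\sum_Jn_j=0$. By (D) there is a constant multiple $u_{J,m}$ of $f^m$ such that
$$
u_{J,m}^e\in R^*\prod_{j\in J}s_j^{n_j}\,.
$$
Take a large integer $l$ divisible by every $|J|$, and put
$w_J=\prod_{j\in J}s_j^{l/|J|}$. Let $\Sigma$ be the list of all the functions
$w_J$ and $w_Ju_{J,m}$. It contains the powers $s_j^l$. The $e$-th power of each
member is a unit of $R$ times a product of $el$ of the $s_j$.

Let $Y''\subset Y'\times\Pj^\Sigma$ and $X_1\subset X_0\times\Pj^\Sigma$ be the
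closures of the graphs of the map defined by $\Sigma$. Over the chart $\tau_j\neq0$,
the ratios $w/s_j^l$, $w\in\Sigma$, are integral over $\OO_{Y'}$. Hence $Y''\to Y'$
is finite, and the preimage $Y''_J$ of $Y'_J$ also satisfies (\ref{dim}). Along
$Y''_J$ the coordinate $w_J$ does not vanish, and the $u_{J,m}$ are invertible
affine coordinates. We have $X_1\subset\Pj:=\Pj^a\times\Pj^\Sigma$, and we put
$\HH=\OO(1,1)|_{X_1}$.

\smallskip
{\it Step 4: counting conditions.} Let $\phi:Y''\to X_1\subset\Pj$ be the
projection. An affine coordinate $v$ on $\Pj^\Sigma$ pulls back to a constant
multiple of some $f^m$, and $dv=v\,d\log f^m$. So differentiation defines a map
$\phi^*\Omega^1_{\Pj/R}\to\Lambda$. At a $\bar k$-point $y$ of $Y''_J$, its cokernel
is generated by the forms $d\log f^m$, and those with $m\in\tilde M_J$ vanish in
it. The cokernel is thus a quotient of $(\Z^N/\tilde M_J)\otimes\bar k$, a space of
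dimension $N-\rk M_J$. By (\ref{dim}), the rank of the map at $y$ is at least
$\dim Y''_J$.

Polynomials $h$ of bidegree $(d,d)$ realize all $1$-jets at $\phi(y)$. Therefore the
equations
\begin{equation}\label{bad}
h(y)=0\,,\qquad dh=0\ \mbox{ in the fiber of $\Lambda$ at $y$}
\end{equation}
impose more than $\dim Y''_J$ independent linear conditions on $h$. They depend
only on the reduction of $h$ modulo the maximal ideal of $R$. As $k$ is infinite,
there is a polynomial $h$ over $R$ for which (\ref{bad}) has no solution in the
geometric special fiber of $Y''$. In particular, $h$ is not zero on $X_1$.

Now let $V\in\RZ(F)$. By properness, the center of $V$ on $Y''$ specializes to a
closed point $y$ of the special fiber, and $\OO_y\subset V$. If $h(y)\neq0$ there
is nothing to prove. Otherwise $dh$ is part of a basis $dh,\eta_2,\dots,\eta_q$ of
$\Lambda_y$. Then (\ref{Lam}) gives
$h^{-1}\LL_V\subset V\cdot d\log h\wedge\eta_2\wedge\dots\wedge\eta_q\subset\omega_V$.
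\end{proof}

\begin{prop}\label{van}
Let $F$ be a function field, let $W\subset\RZ(F)$ be a quasi-compact open set, and
let $\EE$ be a locally free $\OO^+$-module of finite rank on $W$. Then
$$
H^i(W,\EE\otimes\omega^+)=0\,,\quad i>0\,.
$$
\end{prop}

\begin{proof}
Suppose first that $R$ is a valuation ring with infinite residue field. The sheaf
$\omega^+$ is the directed union of the non-zero sheaves $\LL$ of Proposition
\ref{bertini}, and these are invertible. So a given class $\xi$ comes from
$H^i(W,\EE\otimes\LL)$ for some $\LL$. By passage to the limit over models
\cite[Tag 0A37]{St}, it comes from $H^i(W_0,{\cal F})$. Here $W_0$ is a
quasi-compact open subset of a model $X_0$ with preimage $W$, and ${\cal F}$ is a
vector bundle on $W_0$ which pulls back to $\EE\otimes\LL$.

We can modify $X_0$ outside $W_0$ so that ${\cal F}$ extends to a vector bundle on
$X_0$: write ${\cal F}$ as a quotient of a sum of line bundles $\OO(-l)$ and take
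the closure of $W_0$ in the Grassmannian. After a further blow-up, $X_0-W_0$ is the
support of an effective Cartier divisor $\Delta$. Then $H^i(W_0,{\cal F})$ is the
direct limit of the groups $H^i(X_0,{\cal F}(l\Delta))$. Changing the extension, we
may assume that $\xi$ comes from $H^i(X_0,{\cal F})$.

Take $X_1$ and $\HH$ from Proposition \ref{bertini}. For large $d$ the bundle
${\cal F}\otimes\HH^d$ on $X_1$ has no higher cohomology. This is Serre's theorem,
applied to a flat descent of the data to a noetherian subring of $R$ and followed
by base change. The inclusion of $\EE\otimes\LL$ in $\EE\otimes\omega^+$ factors as
$$
\EE\otimes\LL\xrightarrow{\ h\ }\EE\otimes\LL\otimes\HH^d
\xrightarrow{\ h^{-1}\ }\EE\otimes\omega^+ ,
$$
and the first arrow kills our class. Thus $\xi=0$.

In general, let $R'$ be the strict henselization of $R$ at a maximal ideal. It is a
valuation ring satisfying (D), with infinite residue field and perfect fraction
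field. The algebra $F\otimes_RR'$ is a finite product of function fields $F_j$ over
that fraction field. Let $\nu:W'\to W$ be the preimage of $W$ in the disjoint union
of the spaces $\RZ(F_j)$, formed over $R'$. Since $R'$ is a direct limit of \'etale
$R$-algebras, Lemma \ref{basic}(a),(b) gives $\nu_*\omega^+=\omega^+\otimes_RR'$.
The higher direct images vanish by the case already proved. Hence
$$
H^i(W,\EE\otimes\omega^+)\otimes_RR'=H^i(W',\nu^*\EE\otimes\omega^+)=0\,.
$$
This holds at every maximal ideal, and the result follows by faithful flatness.
\end{proof}

\begin{lemma}\label{laurent}
Let $A\to F$ be a homomorphism of $R$-algebras and let $g\in F^*$.\\
(a) The following sequence is exact:
$$
0\to P(F,A)\to P(F,A[g])\oplus P(F,A[g^{-1}])\to P(F,A[g,g^{-1}])\to0\,.
$$
(b) We have $P(F,A[g])=\sum_{j\geqslant0}g^jP(F,A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a) we may assume that $A$ is a finitely generated subalgebra
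of $F$. Put $W=\RZ(F,A)$. Then (a) is a Mayer--Vietoris sequence, and
$H^1(W,\omega^+)=0$.

For (b), let $\alpha\in P(F,A[g])$ and consider the invertible sheaf
${\cal N}=\OO^++g\OO^+$. If $V\in W$ does not contain $g$, then
$\alpha\in\omega_{V[g]}=\bigcup_lg^l\omega_V$. By quasi-compactness, $\alpha$ is a
section of ${\cal N}^l\otimes\omega^+$ over $W$ for some $l$. The generators
$1,g,\dots,g^l$ define a surjection $(\OO^+)^{l+1}\to{\cal N}^l$ with locally free
kernel. By Proposition \ref{van}, its tensor product with $\omega^+$ is surjective
on sections.
\end{proof}

We turn to local exactness. The next lemma plays the role of the isomorphism
$HP_\bullet(M\times{\mathbb C}P^1)\simeq HP_\bullet(M)$ in \cite{KRT}.

\begin{lemma}\label{homot}
For $U$ and $A$ as in Definition \ref{chains}, the map
$$
\CC_\bullet(U,A)\otimes_AA[t]\to\CC_{\bullet+1}(U\times\A^1,A[t])\,,\qquad
\alpha\otimes a\mapsto a\,\alpha\wedge dt\,,
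$$
is a quasi-isomorphism. In particular, if $V$ is a valuation ring of a function
field $E$, then $\CC_\bullet(\A^r_E,V[t_1,\dots,t_r])$ has homology only in its top
degree, where it equals
$V[t_1,\dots,t_r]\,\omega_V\wedge dt_1\wedge\dots\wedge dt_r$.
\end{lemma}

\begin{proof}
The map commutes with $\partial$ by (\ref{bd}). Filter both complexes by the
transcendence degree of the image of a point in $U$. On the graded pieces we have
to prove, for each residue field $E$ of $U$, the exactness of
$$
0\to P(E,A)[t]\wedge dt\to P(E(t),A[t])\xrightarrow{\ \partial\ }
\bigoplus_xP(k(x),A[t])\to0\,,
$$
where $x$ runs over the closed points of $\A^1_E$.

A form in the kernel of $\partial$ is polynomial in $t$. Its coefficients lie in
$P(E,A)$ by Lemma \ref{basic}(c). For surjectivity, fix $x$, and let $g\in k(x)$ be
the value of $t$. By Lemma \ref{laurent}(b), which is trivial for $g=0$, it is
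enough to lift the forms $g^j\alpha$ with $\alpha\in P(k(x),A)$. The form
$d\log(t-g)\wedge\alpha$ lies in $P(k(x)(t),A)$. By Lemma \ref{stable}(b),
$$
t^j\,\Tr_{k(x)(t)/E(t)}\big(d\log(t-g)\wedge\alpha\big)\in P(E(t),A[t])\,.
$$
This form has residue $g^j\alpha$ at $x$ and no other poles on $\A^1_E$.

The last assertion follows by induction on $r$, since $P(E,V)=\omega_V$.
\end{proof}

\begin{lemma}\label{toric}
For every toric algebra $A\subset C[M]$, the following complex $N(A)$ is exact:
$$
0\to A\,d\log x\to\CC_n({\mathbb T},A)\to\dots\to\CC_0({\mathbb T},A)\to0\,.
$$
\end{lemma}

\begin{proof}
By (\ref{etale}) we may assume that $R$ is a valuation ring. Toric algebras then
correspond to saturated monoids of monomials containing $R-\{0\}$. Call $A$
{\it valuative} if it contains $g$ or $g^{-1}$ for every monomial $g$.

We first reduce to the valuative case. For a monomial $g$, let $A_+$, $A_-$ and
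$A_0$ be spanned by the monomials which have a positive power in $g^jA$ for some
$j\geqslant0$, $j\leqslant0$ and $j\in\Z$, respectively. These are toric algebras,
integral over $A[g]$, $A[g^{-1}]$ and $A[g,g^{-1}]$. Every monomial of $A_0$ lies
in $A_+$ or in $A_-$. A monomial lying in both has a positive power in $A$, so it
lies in $A$. Together with Lemma \ref{laurent}(a), this gives an exact sequence
$$
0\to N(A)\to N(A_+)\oplus N(A_-)\to N(A_0)\to0\,.
$$
Suppose that the lemma is false. Let $i$ be the largest degree in which any of the
complexes $N(A)$ has homology, and take a non-zero class $\xi\in H_i(N(A))$. Since
$N$ commutes with directed unions, Zorn's lemma lets us enlarge $A$ until it is
maximal among the toric algebras in which $\xi$ survives. As $H_{i+1}(N(A_0))=0$,
the class survives in $A_+$ or in $A_-$. Hence $A$ is valuative.

It remains to prove that $N(A)_\p$ is exact when $A$ is valuative and $\p$ is a
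prime of $A$. Inverting the monomials in $A-\p$, we may assume that all
non-invertible monomials of $A$ lie in $\p$. Let $M_0\subset M$ be the group of
exponents of the invertible ones. If $R$ has residue characteristic $p>0$, then
(D) implies that $M/M_0$ has no $p$-torsion. So the order $e$ of the torsion
subgroup of $M/M_0$ is invertible in $R$.

Choose invertible monomials $t_1,\dots,t_r$ whose exponents form a basis of
$M_0\simeq\Z^r$. Multiplication by $e$ on $M_0$ extends to a homomorphism
$\lambda:M\to\Z^r$. The algebra
$A'=A[\tau_1^{\pm1},\dots,\tau_r^{\pm1}]/(\tau_i^e-t_i)$ is a finite \'etale cover
of $A$. The substitution $x^m\mapsto x^m\tau^{\lambda(m)}$ identifies $A'$ with
$A_1[\tau^{\pm1}]$, and $A'\otimes_AC[M]$ with $B_1[\tau^{\pm1}]$, where
$$
A_1=A/(t_i-1)\ \subset\ B_1=C[M]/(t_i-1)\,.
$$
The ring $B_1$ is graded by $M/M_0$, with one-dimensional pieces. Of two monomials
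of different degrees, one is a multiple of the other by a non-invertible monomial
of $A_1$. Let $\n\subset A_1$ be the ideal spanned by the non-invertible monomials.
Then every non-zero element of $B_1$ is a monomial times an element of $1+\n$. It
follows that $B_1$ is a domain, and that $V=(1+\n)^{-1}A_1$ is a valuation ring of
the function field $E=(1+\n)^{-1}B_1$.

The primes of $A'$ above $\p$ contain $\n$. By (\ref{etale}) it is therefore enough
to show that $\CC_\bullet(\Spec E[\tau^{\pm1}],V[\tau^{\pm1}])$ is a resolution of
$V[\tau^{\pm1}]\,d\log x$. By Lemma \ref{homot} it has homology only in degree $n$,
and this homology is generated by
$\omega_V\wedge d\log\tau_1\wedge\dots\wedge d\log\tau_r$. By (\ref{gen}), the
module $\omega_V$ is generated by symbols in monomials of $B_1$. The logarithmic
differentials of these monomials and of the $\tau_i$ are combinations of the
$d\log x_j$ with coefficients in $\Z[1/e]$. So the homology is contained in
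$V[\tau^{\pm1}]\,d\log x$. Since $d\log x$ is a cycle, equality holds.
\end{proof}

\begin{ssect}{Proof of Theorem \ref{main}.}\label{proof1}
By (\ref{etale}) and Lemma \ref{toric}, the complex $\PP^\XX_\bullet$ is exact in
degrees below $n$. Its kernel in degree $n$ is freely generated by $d\log x$ on
every chart. This shows that $K_\XX^{\log}$ is well defined, and that
$$
0\to K_\XX^{\log}\otimes\EE\to\PP^\XX_n\otimes\EE\to\dots\to\PP^\XX_0\otimes\EE\to0
$$
is exact.

For $x\in U$, let $W_x\subset\RZ(k(x))$ be the quasi-compact open set of valuation
rings which have a center on $\XX$, and let $c_x:W_x\to\XX$ be the center map. Then
$\PP^\XX_q\otimes\EE$ is the direct sum of the sheaves
$c_{x*}(\omega^+\otimes c_x^*\EE)$ over the points of transcendence degree $q$. By
Proposition \ref{van}, the sheaf $\omega^+\otimes c_x^*\EE$ has neither higher
direct images nor higher cohomology. So the resolution is acyclic, and its global
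sections compute the cohomology of $K_\XX^{\log}\otimes\EE$. $\blacksquare$
\end{ssect}

\begin{ssect}{Proof of Theorem \ref{free}(a).}
As in \ref{proof1}, Proposition \ref{van} shows that the sheaves $\PP_q$ are
acyclic on $X\ad$ and on $(X-Z)\ad$. Moreover, $\CC_\bullet(Z,R)$ is the kernel of
the surjection $\CC_\bullet(X,R)\to\CC_\bullet(X-Z,R)$. So both isomorphisms follow
once we know that $\PP_\bullet$ is exact in degrees below $n$.

Fix $(x,V)\in X\ad$ and put $E=k(x)$. For a local ring $B$ with residue field $E$,
let $B^V\subset B$ be the preimage of $V$, and write
$\CC(B)=\CC_\bullet(\Spec B,B^V)$. By Lemma \ref{basic}(a), the stalk of
$\PP_\bullet$ at $(x,V)$ is $\CC(\OO_{X,x})$.

Let $B\to B'$ be a local, essentially \'etale homomorphism which is the identity on
the residue field $E$. We claim that $B^V\to B'^V$ is local and essentially
\'etale, and that $B'=B\otimes_{B^V}B'^V$. Put $A=B^V$. The maximal ideal $\m$ of
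$B$ is a prime of $A$, and $B=A_\m$. Write $B'$ as the localization of $B[T]/(f)$
at $(\m,T)$, where $f(0)\in\m$ and $f'(0)=1$. Replacing $f$ by $a^{-1}f(aT)$ for a
suitable $a\in A-\m$, we may assume that $f\in A[T]$. The localization $A'$ of
$A[T]/(f)$ at $(\m_A,T)$ is essentially \'etale over $A$, and $A'/\m A'=V$. By
flatness, $A'$ is the preimage of $V$ under $A'\otimes_AB\to E$. The kernel
$\m A'$ of this map lies in the maximal ideal of $A'$. Hence $A'\otimes_AB$ is
local, so it equals $B'$, and the claim follows.

By (\ref{etale}), the complex $\CC(B')$ is thus a faithfully flat base change of
$\CC(B)$. Now take $B=\OO_{X,x}$, with regular parameters $t_1,\dots,t_r$. Let
$E_0\subset B$ be the field generated by a lift of a separating transcendence basis
of $E$ over $C$. The localization $B'$ of $B\otimes_{E_0}E$ at the kernel of its
map to $E$ is essentially \'etale over both $B$ and $B_0=E[t]_{(t)}$. So it
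suffices to consider $\CC(B_0)$.

For $0\neq a\in V$, let $A_a$ be the localization of $V[t_1/a,\dots,t_r/a]$ at the
origin of the closed fiber. Then $B_0^V$ is the directed union of the rings $A_a$,
and $B_0$ is the union of the rings $A_a\otimes_VE$. Therefore $\CC(B_0)$ is a
direct limit of localizations of the complexes $\CC_\bullet(\A^r_E,V[t/a])$. These
are exact in degrees below $n$ by Lemma \ref{homot}. $\blacksquare$
\end{ssect}

\begin{ssect}{Proof of Theorem \ref{free}(b).}\label{proof3}
On a smooth curve, over any $R$, the forms $a\,d\log t$ show that
$0\to K_X^+\to\PP_1\to\PP_0\to0$ is exact. The map in the theorem is the connecting
homomorphism of this sequence. So we need a class in $H^1(X\ad,K_X^+)$ with non-zero
image in $H^1(X\ad,\PP_1)$.

Let $\m$ be a maximal ideal of $R$ with residue field $k$ of characteristic $p>0$,
and let $\pi\in C^*$ have a value at $\m$ which is not divisible by $p$. Choose a
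Weierstrass equation
$$
z^2+a_1yz+a_3z=y^3+a_2y^2+a_4y+a_6
$$
with integer coefficients which defines a smooth cubic $Y$ over $k$. Let $E=C(y,z)$
be the function field of the same cubic over $C$. Let $X$ be the smooth projective
curve with function field
$$
F=E(u)\,,\qquad u^p=\pi y\,.
$$
The valuation ring $R_\m(y)$ of $C(y)$ has an \'etale extension $V_1$ to $E$, with
residue field $k(Y)$. By Lemma \ref{basic}(b),(c), we have
$\omega_{V_1}=V_1\,d\log y$. Note that $d\log y=p\,d\log u$.

The extension $V$ of $V_1$ to $F$ has ramification index $p$ and residue field
$k(Y)$. In an element $g=\sum_{0\leqslant i<p}b_iu^i$ of $F^*$, with $b_i\in E$,
the non-zero terms have distinct values. Let $j$ be the index of the dominant one.
Then
$$
d\log g=\sum_{b_i\neq0}\frac{b_iu^i}{g}\,(i\,d\log u+d\log b_i)
\ \in\ (j+\m_V)\,d\log u\,.
$$
For a closed point $s\in Y$, let $V_s\subset V$ be the preimage of $\OO_{Y,s}$. It
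is a valuation ring containing $\m_V$, so $\omega_{V_s}=V_s\,d\log u$.

Let $U_\pm\subset X$ be the open sets on which $y^{\pm1}$ is regular. The sets
$[U_+,R[y]]$ and $[U_-,R[y^{-1}]]$ cover $X\ad$. As $z$ is integral over $R[y]$,
the form $(z/y)\,d\log u$ is a section of $K_X^+$ on their intersection. It defines
a class in $H^1(X\ad,K_X^+)$. If the image of this class in $H^1(X\ad,\PP_1)$ were
zero, we would have
$$
(z/y)\,d\log u=\alpha_++\alpha_-\,,\qquad
\alpha_+\in P(F,R[y])\,,\quad\alpha_-\in P(F,R[y^{-1}])\,.
$$
Divide by $d\log u$ and reduce modulo $\m_V$. By our description of $\omega_{V_s}$,
this expresses $z/y\in k(Y)$ as the sum of a function regular on
$\{y\neq\infty\}$ and a function regular on $\{y\neq0\}$. Such functions form the
rings $k[y]\oplus zk[y]$ and $k[y^{-1}]\oplus zy^{-2}k[y^{-1}]$, whose sum does not
contain $z/y$. Hence the class does not come from $HP_0(X;R)$. $\blacksquare$
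\end{ssect}

\end{document}
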